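\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzs}{\jz-sem\-i\-lat\-tice}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}
\newcommand{\ccb}{conditionally co-Brou\-wer\-ian}
\newcommand{\ckcb}{conditionally $\kappa$-co-Brou\-wer\-ian}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xa}{{\boldsymbol{a}}}
\DeclareMathOperator{\Con}{Con}
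\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Direct limits and congruence lattices]%
{Direct limits of distributive lattices and the range of congruence
amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \jzs\ is \emph{representable} if it is isomorphic to the semilattice
of compact congruences of a lattice. Distributive lattices with zero are
representable (Schmidt), and so are direct limits of $\aleph_1$ finite
distributive lattices (Huhn). We disprove the natural common
generalization of these theorems: a directed union of $\aleph_1$
distributive lattices need not be representable. We also show that all
direct limits of distributive lattices over a directed set $I$ are
representable by relatively complemented lattices if and only if $I$ has
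a cofinal chain, and that unions of countable chains do not preserve
representability.

On the positive side, every \ckcb\ \jzs\ of size at most $\kappa^+$ is
the semilattice of finitely generated ideals of a regular ring, so it is
representable by a relatively complemented \emph{modular} lattice. This
solves a problem of Wehrung. For regular $\kappa$, the bound $\kappa^+$
is optimal under the generalized continuum hypothesis. Finally, we find
a relatively complemented lattice of size $\aleph_2$ whose congruence
lattice is not that of any relatively complemented modular lattice.
\end{abstract}

\maketitle

\section{Introduction}

Two functors with values in the category of \jzs s and \jzh s are
studied here. The first sends a lattice $L$ to the semilattice $\Conc L$
of its compact congruences. The second sends a ring $R$ to the
semilattice $\Idc R$ of its finitely generated two-sided ideals. A \jzs\
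is \emph{representable} if it is isomorphic to some $\Conc L$. If $R$ is
a (von Neumann) regular ring, with or without unit, then its principal
right ideals form a relatively complemented modular lattice $L$ with
zero, and $\Conc L\cong\Idc R$, see \cite{W99,W00}. Throughout the
paper, direct limits and directed unions of distributive lattices are
taken \emph{in the category of \jzs s}.

Representable semilattices are distributive. The converse was Dilworth's
Congruence Lattice Problem. It was refuted by F.~Wehrung \cite{W07}, and
counterexamples of size $\aleph_2$ were then found by
P.~R\r{u}\v{z}i\v{c}ka \cite{Ruz} and M.~Plo\v{s}\v{c}ica \cite{Plo}.
The two main classical positive results go in different directions.
E.\,T.~Schmidt \cite{Schm} represented all distributive \emph{lattices}
with zero, of any size. A.~Huhn \cite{Huhn} represented all distributive
\jzs s of size at most $\aleph_1$, that is, all direct limits of at most
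$\aleph_1$ finite distributive lattices. Wehrung's amalgamation method
comes close to uniting these results. It uses the following notion.

\begin{definition}[\cite{W02}]\label{D:kCB}
Let $\kappa$ be an infinite cardinal. A \jzs\ $S$ is \emph{\ckcb} if the
following hold for all nonempty $X,Y\subseteq S$ of size less than
$\kappa$ and all $a,b\in S$.
\begin{enumerate}
\item If $X\leq Y$, then $X\leq c\leq Y$ for some $c\in S$.
\item If $a\leq b\vee y$ for all $y\in Y$, then $a\leq b\vee c$ for some
$c\leq Y$.
\end{enumerate}
It is \emph{\ccb} if this is true for every $\kappa$.
\end{definition}

The next statement collects Theorem~C of \cite{W03} and Corollary~6.4
and Theorem~6 of \cite{W02}.

\begin{theorem}[Wehrung]\label{T:Known}\hfill
\begin{enumerate}
\item Let $L_0$ be a lattice, $D$ a distributive lattice with zero, and
$\varphi\colon\Conc L_0\to D$ a \jzh. There are a relatively
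complemented lattice $L$, a homomorphism $f\colon L_0\to L$, and an
isomorphism $\psi\colon\Conc L\to D$ with $\varphi=\psi\circ\Conc f$.
\item Direct limits of at most $\aleph_1$ \ccb\ lattices are
representable by relatively complemented lattices.
\item So are \ckcb\ \jzs s of size~$\kappa$.
\end{enumerate}
\end{theorem}

By (1), countable direct limits of distributive lattices with zero are
representable. Statement (2) allows $\aleph_1$ lattices, but it asks for
a completeness condition. Without that condition it would contain the
theorems of both Schmidt and Huhn. It is shown in
\cite[Section~9]{W02} that the amalgamation step of the proof requires
completeness, which leaves open whether the conclusion does. Our first
result settles this.

\begin{theorem}\label{T:Aleph1}
There is a nonrepresentable \jzs\ of size $\aleph_2$ that is a directed
union of $\aleph_1$ bounded distributive lattices.

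Moreover, for every infinite regular cardinal $\lambda$, some
nonrepresentable \jzs\ is a directed union of $\aleph_1$ lattices, each
isomorphic to a ring of sets closed under unions and intersections of
fewer than $\lambda$ members.
\end{theorem}

So no fixed degree of completeness is enough in
Theorem~\ref{T:Known}(2). For relatively complemented lattices we can
say exactly which index sets are allowed.

\begin{theorem}\label{T:Index}
For a directed partially ordered set $I$, the following are equivalent:
\begin{enumerate}
\item Every $I$-indexed direct limit of distributive lattices with zero
is representable by a relatively complemented lattice.
\item $I$ has a cofinal chain.
\end{enumerate}
If all countable subsets of $I$ have upper bounds, then the equivalence
also holds with arbitrary lattices in \textup{(1)}.
\end{theorem}

The same construction shows that the positive result on countable limits
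does not pass from distributive lattices to representable semilattices.

\begin{theorem}\label{T:Countable}
There is a chain $S_0\subseteq S_1\subseteq\cdots$ of \jzs s, each
isomorphic to $\Idc R$ for some regular ring $R$, whose union is not
representable.
\end{theorem}

We turn to Theorem~\ref{T:Known}(3). Problem~3 of \cite{W02} asks
whether the representing lattice can be taken \emph{modular}. This was
known for $\kappa\leq\aleph_1$, because every distributive \jzs\ of size
at most $\aleph_1$ is isomorphic to $\Idc R$ for some regular ring $R$,
see \cite{W00}. We answer the question for all $\kappa$, and we gain one
cardinal.

\begin{theorem}\label{T:Kappa}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item Every \ckcb\ \jzs\ of size at most $\kappa^+$ is isomorphic to
$\Idc R$ for some regular ring $R$. Hence it is representable by a
relatively complemented modular lattice with zero.
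\item If $\kappa$ is regular, then some \ckcb\ \jzs\ of size at most
$(\kappa^{++})^{<\kappa}$ is not representable.
\end{enumerate}
\end{theorem}

The size in (2) is $\kappa^{++}$ if $2^{<\kappa}\leq\kappa^{++}$, for
instance under the generalized continuum hypothesis, and then (1) is
optimal. The case $\kappa=\aleph_0$ of Theorem~\ref{T:Kappa} consists of
the theorems of \cite{W00} and \cite{Ruz}. Part (2) also shows that
Problem~3 of \cite{W02} has a negative answer if it is read with no
bound on the size.

Theorem~\ref{T:Kappa}(1) might suggest that a relatively complemented
representation can always be made modular. This is not so. Recall that
orthomodular lattices are relatively complemented.

\begin{theorem}\label{T:OML}
There is a locally finite orthomodular lattice of size $\aleph_2$ whose
congruence lattice is isomorphic neither to the congruence lattice of a
relatively complemented modular lattice, nor to the submodule lattice of
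a module.
\end{theorem}

By \cite{W00}, the size $\aleph_2$ cannot be lowered. The earlier
obstruction to representation by modules, in \cite{RTW}, applies to all
algebras with permutable congruences, so it cannot distinguish modules
from relatively complemented lattices.

Our proofs use several earlier ideas. Section~\ref{S:Amalg} combines the
extension argument of \cite{W02} with P.\,M.~Cohn's amalgamation theorem
\cite{Cohn}, which was brought into this subject in \cite{W00}. The
computation in Lemma~\ref{L:Erosion} is that of the Erosion Lemma of
\cite{W07}, and describing a counterexample as a semilattice of sets
follows \cite{Plo}. What is new there is a semilattice that allows
erosion although its pieces are lattices. The proof of
Theorem~\ref{T:OML} recovers a finite structure from a congruence
lattice, as P.~Gillibert does in \cite{Gill}, and it applies this to an
example of M.~Navara \cite{Nav}. For standard facts on lattices and on
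regular rings we refer to \cite{GLT} and \cite{Good}.

\section{Conditionally $\kappa$-co-Brouwerian semilattices}

We need the following extension property, which is Lemma~7.2 of
\cite{W02}.

\begin{lemma}\label{L:Inj}
Let $S$ be \ckcb, and let $A$ be a cofinal \jz-subsemilattice of a \jzs\
$B$ with $|B|<\kappa$. Then all \jzh s $A\to S$ extend to $B$.
\end{lemma}

The next lemma reduces Theorem~\ref{T:Kappa}(1) to regular cardinals and
bounded semilattices.

\begin{lemma}\label{L:Red}
Let $S$ be \ckcb.
\begin{enumerate}
\item The semilattice $S\cup\set{1}$, where $1$ is a new largest
element, is \ckcb.
\item If $\kappa$ is singular, then $S$ is conditionally
$\kappa^+$-co-Brouwerian.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{D:kCB}.

(1) If $Y=\set{1}$, take $c=1$. Otherwise we may remove $1$ from $Y$.
In the second condition, if $b=1$, take $c=0$. In the remaining cases
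all the data lie in $S$.

(2) A set of size $\kappa$ is a union of fewer than $\kappa$ nonempty
sets of size less than $\kappa$. Write $Y=\bigcup_iY_i$ in this way. For
the second condition, find a witness $c_i$ for each $Y_i$, and then a
witness for the set of all $c_i$ in place of $Y$. The same two steps
prove the first condition when $|X|<\kappa$. If $|X|=\kappa$, write
$X=\bigcup_iX_i$ as above. The case already treated gives $c_i$ with
$X_i\leq c_i\leq Y$, and then an element between the $c_i$ and $Y$.
\end{proof}

\section{Amalgamation of measured regular algebras}\label{S:Amalg}

In this section $K$ is a countable field, $\kappa$ is an uncountable
regular cardinal, and $S$ is a \ckcb\ \jzs\ with largest element $1$.
Algebras are unital $K$-algebras, possibly zero, and homomorphisms are
unital. Finitely generated ideals of regular algebras are principal.

\begin{definition}
A \emph{measured algebra} is a regular algebra $R$ together with a \jzh\
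$\mu\colon\Idc R\to S$ such that $\mu(R)=1$. We write $\mu(x)$ for
$\mu(RxR)$. A \emph{morphism} of measured algebras is a homomorphism $f$
such that $\mu(f(x))=\mu(x)$ for all $x$. An \emph{amalgam} of two
morphisms $f_i\colon R_0\to R_i$ ($i=1,2$) is a measured algebra $R$
with morphisms $g_i\colon R_i\to R$ such that $g_1f_1=g_2f_2$.
\end{definition}

Morphisms need not be injective. A regular algebra with a homomorphism
to a measured algebra inherits a measure. As $\Idc$ preserves direct
limits, direct limits of measured algebras are measured.

The following is a form of Cohn's theorem \cite{Cohn}. We include a
proof.

\begin{lemma}\label{L:Cohn}
If $B$ is a common regular subalgebra of $B_1$ and $B_2$, then $B_1$ and
$B_2$ embed into a regular algebra by maps that agree on $B$.
\end{lemma}

\begin{proof}
The left $B_i$-module $Q_i=\Hom_K(B_i,K)$ is faithful, and
$\Hom_B(N,Q_i)\cong\Hom_K(B_i\otimes_BN,K)$ for every left $B$-module
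$N$. All $B$-modules are flat. Flatness of $B_i$ shows that $Q_i$ is
injective over $B$. Flatness of $B_i/B$ shows that $N$ embeds into
$B_i\otimes_BN$, so $Q_i$ is a cogenerator over $B$. Thus, for a large
enough infinite set $J$, each of the $B$-modules $V_i=Q_i^J$ is
isomorphic to a direct summand of the other. Since $V_i\cong V_i^2$, we
get $V_1\cong V_1\oplus V_2\cong V_2$ over $B$. So the regular algebra
$\End_KV_1$ is as required.
\end{proof}

\begin{lemma}\label{L:Small}
Any two morphisms $f_i\colon R_0\to R_i$ between measured algebras of
size less than $\kappa$ have an amalgam of size less than $\kappa$.
\end{lemma}

\begin{proof}
For $s\in S$ and $i<3$, put $I_i(s)=\setm{x\in R_i}{\mu(x)\leq s}$. This
is an ideal, and $R_0/I_0(s)$ embeds into both $R_1/I_1(s)$ and
$R_2/I_2(s)$. By Lemma~\ref{L:Cohn}, there are a regular algebra $E_s$
and homomorphisms $R_i\to E_s$ ($i=1,2$), with kernels $I_i(s)$, that
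agree on $R_0$. They define homomorphisms
$g_i\colon R_i\to\prod_{s\in S}E_s$ with $g_1f_1=g_2f_2$. Let $R$ be a
regular subalgebra of the product, of size less than $\kappa$, that
contains both images. The ideals
\[
[x_1,x_2]=Rg_1(x_1)R+Rg_2(x_2)R\qquad(x_1\in R_1,\ x_2\in R_2)
\]
form a \jz-subsemilattice $A$ of $\Idc R$ that contains $R$.

Suppose that $[y_1,y_2]\subseteq[x_1,x_2]$, and put
$s=\mu(x_1)\vee\mu(x_2)$. The projection $R\to E_s$ annihilates
$[x_1,x_2]$, hence also $[y_1,y_2]$. This gives
$\mu(y_1)\vee\mu(y_2)\leq s$. Therefore
$[x_1,x_2]\mapsto\mu(x_1)\vee\mu(x_2)$ is a well-defined \jzh\ $A\to S$.
By Lemma~\ref{L:Inj} it extends to $\Idc R$, and this makes $R$ an
amalgam.
\end{proof}

Because the bottom algebra is arbitrary, we can iterate this lemma and
allow one side to have size $\kappa$.

\begin{lemma}\label{L:Large}
Let $B_0\to R$ and $B_0\to B$ be morphisms of measured algebras, with
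$|B_0|,|B|<\kappa$ and $|R|\leq\kappa$. Then they have an amalgam of
size at most $\kappa$.
\end{lemma}

\begin{proof}
Write $R$ as the union of a continuous chain $(R_\xi)_{\xi<\kappa}$ of
regular subalgebras of size less than $\kappa$, where $R_0$ contains the
image of $B_0$. We construct a direct system $(R'_\xi)_{\xi<\kappa}$ of
measured algebras of size less than $\kappa$, with compatible morphisms
$R_\xi\to R'_\xi$. Using Lemma~\ref{L:Small}, let $R'_0$ be an amalgam
of $R_0$ and $B$ over $B_0$, and let $R'_{\xi+1}$ be an amalgam of
$R_{\xi+1}$ and $R'_\xi$ over $R_\xi$. At limit ordinals take direct
limits; their size is less than $\kappa$ because $\kappa$ is regular.
The direct limit of all the $R'_\xi$ is the required amalgam.
\end{proof}

\begin{lemma}\label{L:Step}
Let $R$ be a measured algebra of size at most $\kappa$.
\begin{enumerate}
\item For each $s\in S$, there is a morphism $R\to R'$ such that
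$|R'|\leq\kappa$ and $s=\mu(x)$ for some $x\in R'$.
\item For all $x,y\in R$ with $\mu(x)\leq\mu(y)$, there is a morphism
$j\colon R\to R'$ such that $|R'|\leq\kappa$ and $j(x)\in R'j(y)R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give the two factors of $K\times K$ the measures $s$ and $1$, and
amalgamate this algebra with $R$ over $K$.

(2) By regularity, there are orthogonal idempotents $f$, $g$, $h$ with
sum $1$ such that $fR=yR$ and $(f+g)R=xR+yR$. Then
$\mu(g)\leq\mu(y)=\mu(f)$. These idempotents define a homomorphism
$K^3\to R$, hence a measure on $K^3$. Give the three factors of
$B=K\times M_2(K)\times K$ the measures $\mu(f)$, $\mu(g)$, $\mu(h)$.
Let $e\in M_2(K)$ be an idempotent of rank one. The idempotents
\[
f'=\seq{1,e,0},\qquad g'=\seq{0,1-e,0},\qquad h'=\seq{0,0,1}
\]
have measures $\mu(f)$, $\mu(g)$, $\mu(h)$, so they define a morphism
$K^3\to B$. Let $j\colon R\to R'$ be given by Lemma~\ref{L:Large}. From
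$g'\in Bf'B$ we get $j(g)\in R'j(f)R'$, and so $j(x)\in R'j(y)R'$.
\end{proof}

\begin{proposition}\label{P:Lift}
Suppose that $|S|\leq\kappa^+$. Every measured algebra $R_0$ of size at
most $\kappa$ has a morphism to a measured algebra $R$ for which
$\mu\colon\Idc R\to S$ is an isomorphism.
\end{proposition}

\begin{proof}
Write $S=\setm{s_\alpha}{\alpha<\kappa^+}$. We construct a direct system
$(R_\alpha)_{\alpha<\kappa^+}$ of measured algebras of size at most
$\kappa$, taking direct limits at limit ordinals. To obtain
$R_{\alpha+1}$, apply Lemma~\ref{L:Step}(1) to $s_\alpha$. Then apply
Lemma~\ref{L:Step}(2), in a sequence of at most $\kappa$ steps, to the
images of all $x,y\in R_\alpha$ with $\mu(x)\leq\mu(y)$. In the direct
limit $R$ the map $\mu$ is surjective, and $\mu(x)\leq\mu(y)$ implies
that $RxR\subseteq RyR$. So $\mu$ is an isomorphism.
\end{proof}

If $S$ is \ccb, then $\kappa$ can be taken as large as we like. In that
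case Lemma~\ref{L:Small} and Proposition~\ref{P:Lift} give a version,
for regular algebras, of the two-dimensional lifting theorem of
\cite{W02}.

\begin{proof}[Proof of Theorem~\textup{\ref{T:Kappa}(1)}]
A \ckcb\ semilattice is distributive, so the case $\kappa=\aleph_0$
follows from \cite{W00}. By Lemma~\ref{L:Red}(2), we may thus assume
that $\kappa$ is uncountable and regular. If $S$ has a largest element,
apply Proposition~\ref{P:Lift} with $R_0=K$.

Otherwise apply it to $S\cup\set{1}$, using Lemma~\ref{L:Red}(1). The
ideal $J=\setm{x\in R}{\mu(x)\in S}$ is a regular ring. For $x\in J$,
writing $x=xyx$ shows that $Rx=Jx$ and $xR=xJ$. So the ideals of $J$ are
the ideals of $R$ contained in $J$, and $\Idc J\cong S$.
\end{proof}

\section{The lattices $D(H,W)$}\label{S:DHW}

Fix disjoint infinite sets $X$ and $Z$, and let $C$ be the set of all
maps $X\cup Z\to\set{0,1}$. For $c\in C$, we denote by
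$c[F\mapsto\eps]$ the map that takes the value $\eps$ on $F$ and agrees
with $c$ elsewhere. Similar notation is used for other changes of
values.

Let $E$ be the set of all $p=\seq{c,F,G,\delta,\eps}$, where $c\in C$,
$F$ and $G$ are disjoint nonempty finite subsets of $X$, $\delta\in Z$,
and $\eps<2$. Whenever $p\in E$ is given, these five letters denote its
components. The two \emph{left shadows} and the two \emph{right shadows}
of $p$ are the following elements of $C$:
\begin{align*}
l_0(p)&=c[F\mapsto\eps,\ \delta\mapsto0],&
l_1(p)&=c[\delta\mapsto1],\\
r_0(p)&=c[\delta\mapsto0],&
r_1(p)&=c[G\mapsto\eps,\ \delta\mapsto1].
\end{align*}
Let $P$ be the disjoint union of $C$ and $E$.

\begin{definition}\label{D:DHW}
For $H\subseteq X$ and $W\subseteq Z$, let $D(H,W)$ consist of all
$U\subseteq P$ that satisfy the following conditions, for all $p\in E$.
\begin{itemize}
\item[(D1)] Whether an element of $C$ belongs to $U$ depends only on its
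restriction to $H\cup W$.
\item[(D2)] If $G\cap H=\es$, then $p\in U$ if{f} $U$ contains a left
shadow of $p$.
\item[(D3)] If $F\cap H=\es$, then $p\in U$ if{f} $U$ contains a right
shadow of $p$.
\item[(D4)] If $\delta\notin W$ and $c\in U$, then $p\in U$.
\end{itemize}
\end{definition}

The set $D(H,W)$ contains $\es$ and $P$, it is closed under arbitrary
unions, and it increases with $H$ and $W$. To describe its meets, put
\[
P_H=C\cup\setm{p\in E}{F\cap H\neq\es\text{ and }G\cap H\neq\es}.
\]

\begin{lemma}\label{L:Ring}
The map $U\mapsto U\cap P_H$ is an isomorphism from $D(H,W)$ onto the
set of all $V\subseteq P_H$ that satisfy \textup{(D1)}, and
\textup{(D4)} for $p\in E\cap P_H$. This set is closed under arbitrary
unions and intersections.
\end{lemma}

\begin{proof}
By (D2) and (D3), an inclusion $U\cap P_H\subseteq U'\cap P_H$ implies
that $U\subseteq U'$. So the map is an order-embedding.

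Given $V$, use (D2) and (D3) to decide which $p\in P\sd P_H$ are added
to it. If both rules apply, then $H$ misses $F\cup G$. In that case
$l_i(p)$ and $r_i(p)$ agree on $H\cup W$ for $i<2$, so the two rules
give the same answer. It remains to check (D4) for $p\notin P_H$. If
$\delta\notin W$ and $c\in V$, then $l_1(p),r_0(p)\in V$ by (D1), so $p$
is added under either rule. Thus the map is onto. The last assertion is
clear.
\end{proof}

In particular, $D(H,W)$ is \ccb. The isomorphism depends on $H$ but not
on $W$. Hence \emph{enlarging $W$ preserves meets}, whereas enlarging
$H$ need not do so.

If $|H|\leq1$, then $P_H=C$. So for $t\in X\cup Z$ and $i<2$, there is a
unique $\xa_i^t\in D(X\cap\set{t},Z\cap\set{t})$ such that
\[
\xa_i^t\cap C=\setm{c\in C}{c(t)=i},
\]
and $\xa_0^t\cup\xa_1^t=P$.

Let $\HH$ and $\WW$ be ideals of subsets of $X$ and $Z$, respectively,
that contain all finite subsets. We put
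\[
D(H,\WW)=\bigcup_{W\in\WW}D(H,W),\qquad
S(\HH,\WW)=\bigcup_{H\in\HH}D(H,\WW).
\]
By Lemma~\ref{L:Ring}, each $D(H,\WW)$ is a bounded distributive
lattice. So $S(\HH,\WW)$ is a distributive \jzs\ under union. We call a
\jz-subsemilattice of it \emph{ample} if it contains all the $\xa_i^t$.

\section{Nonrepresentability}\label{S:Non}

Let $S$ be an ample subsemilattice of $S(\HH,\WW)$. Suppose that $L$ is
a lattice and that $\mu\colon\Conc L\to S$ is an isomorphism. We put
$\|x,y\|=\mu\Theta_L(x,y)$. For $p\in P$, the compact congruences
$\theta$ with $p\notin\mu(\theta)$ form an ideal of $\Conc L$. Hence
\[
x\equiv_py\ \Longleftrightarrow\ p\notin\|x,y\|
\]
defines a congruence of $L$.

Every compact congruence lies below a principal one, so there are
$u\leq v$ in $L$ with $\|u,v\|=P$. For $t\in X\cup Z$, the equality
$P=\xa_0^t\cup\xa_1^t$ and the usual description of joins of lattice
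congruences give a chain
$u=z_0^t\leq z_1^t\leq\dots\leq z_{n(t)}^t=v$ such that
\begin{equation}\label{Eq:Chain}
\|z_k^t,z_{k+1}^t\|\subseteq\xa^t_{k\bmod2}\qquad\text{for all }k.
\end{equation}
Here we put $z_k^t=v$ for $k>n(t)$. Consequently, for $c\in C$,
\begin{equation}\label{Eq:Collapse}
c(t)\neq k\bmod2\quad\text{implies that}\quad
z_k^t\equiv_cz_{k+1}^t.
\end{equation}

For a nonempty finite $F\subseteq X$, put
$z_k^F=\bigvee_{\eta\in F}z_k^\eta$. We say that $F$ is
\emph{$k$-full} if $z_k^F\equiv_cv$ for all $c\in C$. A singleton
$\set{\eta}$ is $n(\eta)$-full. No set is $0$-full, because $\|u,v\|=P$.

For all such $F$, all $k<\omega$, and all $\delta\in Z$, choose
$H_k(F,\delta)\in\HH$ and $W_k(F)\in\WW$ such that
\begin{gather}
\|z_k^F\vee z_j^\delta,\ z_k^F\vee z_{j+1}^\delta\|\in
D(H_k(F,\delta),Z)\qquad\text{for all }j<n(\delta),\label{Eq:H}\\
\|z_k^F,v\|\in D(X,W_k(F)).\label{Eq:W}
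\end{gather}

\begin{lemma}\label{L:Erosion}
Let $F$ and $G$ be disjoint $(k+1)$-full sets and let $\delta\in Z$. If
\begin{equation}\label{Eq:Free}
G\cap H_k(F,\delta)=\es,\qquad F\cap H_k(G,\delta)=\es,\qquad
\delta\notin W_k(F\cup G),
\end{equation}
then $F\cup G$ is $k$-full.
\end{lemma}

\begin{proof}
Put $x=z_k^F$, $y=z_k^G$, $w_j=z_j^\delta$, and $\eps=(k+1)\bmod2$. Let
$c\in C$, and consider the point $p=\seq{c,F,G,\delta,\eps}$ of $E$.

The map $l_0(p)$ has the value $\eps$ on $F$. By \eqref{Eq:Collapse} and
since $F$ is $(k+1)$-full, $x\equiv_{l_0(p)}z_{k+1}^F\equiv_{l_0(p)}v$.
In the same way, $y\equiv_{r_1(p)}v$.

Let $j<n(\delta)$ be even. Modulo $\equiv_{l_0(p)}$, both $x\vee w_j$
and $x\vee w_{j+1}$ are congruent to $v$. They are also congruent to
each other modulo $\equiv_{l_1(p)}$, by \eqref{Eq:Collapse} for
$t=\delta$. So $\|x\vee w_j,x\vee w_{j+1}\|$ contains no left shadow of
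$p$. By \eqref{Eq:H}, \eqref{Eq:Free}, and (D2),
\[
x\vee w_j\equiv_px\vee w_{j+1}.
\]
For odd $j$, the elements $y\vee w_j$ and $y\vee w_{j+1}$ are congruent
to $v$ modulo $\equiv_{r_1(p)}$, and to each other modulo
$\equiv_{r_0(p)}$. So (D3) gives $y\vee w_j\equiv_py\vee w_{j+1}$.

Therefore $x\vee y\vee w_j\equiv_px\vee y\vee w_{j+1}$ for all
$j<n(\delta)$, whence $x\vee y\equiv_pv$. That is,
$p\notin\|z_k^{F\cup G},v\|$. By \eqref{Eq:W}, \eqref{Eq:Free}, and
(D4), this set does not contain $c$ either.
\end{proof}

We denote by $[Y]^{<\lambda}$ the set of subsets of $Y$ of size less
than $\lambda$.

\begin{proposition}\label{P:Non}
No ample subsemilattice of $S(\HH,\WW)$ is representable in either of
the following cases:
\begin{itemize}
\item[(a)] $\kappa\leq\lambda$ are infinite cardinals, $|X|=\kappa^+$,
$|Z|=\lambda^{++}$, $\HH=[X]^{<\kappa}$, and $\WW=[Z]^{<\lambda}$.
\item[(b)] $|X|=\aleph_2$, $|Z|=\aleph_0$, $\HH=[X]^{<\omega}$, and
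$\WW=[Z]^{<\omega}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use a simple free set argument. Let $\nu$ be an infinite cardinal,
let $\FF$ be a family of $\nu^+$ pairwise disjoint nonempty sets, and
let $H(F)$ be a set of size less than $\nu$ for each $F\in\FF$. Then
\emph{there are distinct $F,G\in\FF$ with
$G\cap H(F)=F\cap H(G)=\es$.} Indeed, take $\FF_0\subseteq\FF$ of size
$\nu$. Some $G\in\FF\sd\FF_0$ misses $\bigcup_{F\in\FF_0}H(F)$, and some
$F\in\FF_0$ misses $H(G)$.

Now suppose that $L$ is as above, and let $\FF$ consist of $|X|$
pairwise disjoint $(k+1)$-full sets. We claim that \eqref{Eq:Free} holds
for some distinct $F,G\in\FF$ and some $\delta$. In case (a), the union
of the sets $W_k(F\cup G)$, for $F,G\in\FF$, has size at most
$\lambda^+$. Choose $\delta$ outside it, and apply the free set argument
with $\nu=\kappa$ and $H(F)=H_k(F,\delta)$. In case (b), first apply it
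with $\nu=\aleph_1$ and $H(F)=\bigcup_{\delta\in Z}H_k(F,\delta)$, and
then choose $\delta$ outside the finite set $W_k(F\cup G)$.

Split $\FF$ into $|X|$ subfamilies of size $|X|$, and apply the claim
and Lemma~\ref{L:Erosion} to each of them. We obtain $|X|$ pairwise
disjoint $k$-full sets. Since $|X|$ is regular and uncountable, there is
$n$ such that $n(\eta)=n$ for $|X|$ elements $\eta$ of $X$. Starting
from the corresponding singletons, we reach a $0$-full set in $n$ steps,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Aleph1}}]
Take case (a) with $\kappa=\aleph_0$ and $\lambda$ regular. Then
$S(\HH,\WW)$ is not representable, and it is the directed union of the
$\aleph_1$ lattices $D(H,\WW)$, for $H\in\HH$. By Lemma~\ref{L:Ring} and
the regularity of $\lambda$, each of these is isomorphic to a ring of
sets closed under unions and intersections of fewer than $\lambda$
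members.

For $\lambda=\aleph_0$, let $S$ be the closure of $\es$ and the
$\xa_i^t$ under binary union and under the binary meets of the
$\aleph_1$ lattices $D(H,\WW)$, viewed as partial operations. Then $S$
is ample and $|S|=\aleph_2$. It is the directed union of the
distributive lattices $S\cap D(H,\WW)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Kappa}(2)}]
Take case (a) with $\lambda=\kappa$. Since $\kappa$ is regular, any
subset of $S(\HH,\WW)$ of size less than $\kappa$ lies in a single
$D(H,W)$ with $H\in\HH$ and $W\in\WW$. Hence $S(\HH,\WW)$ is \ckcb.
Choose a witness for each instance of the two conditions of
Definition~\ref{D:kCB}. Close the set of all $\xa_i^t$ under finite
unions and under these choices. This takes $\kappa$ steps, and it
produces an ample \ckcb\ subsemilattice of size at most
$(\kappa^{++})^{<\kappa}$.
\end{proof}

\section{Necessity of a cofinal chain}

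\begin{lemma}\label{L:Pair}
Let $I$ be a directed partially ordered set with no cofinal chain, let
$b\colon I\to I$ be a map, and let $i\in I$. There are $\xi,\eta\geq i$
such that $\xi\nleq b(\eta)$ and $\eta\nleq b(\xi)$.
\end{lemma}

\begin{proof}
As $I$ has no largest element, it has subsets with no upper bound. Let
$Y$ be one of least size $\nu$. Then $\nu$ is infinite, and by
directedness we may assume that $i\leq Y$. Suppose that the conclusion
fails. For each $\xi\geq i$ there is $\eta\in Y$ with
$\eta\nleq b(\xi)$, and then $\xi\leq b(\eta)$. So $b[Y]$ is cofinal in
$I$. Write $b[Y]=\setm{y_\alpha}{\alpha<\nu}$. By the minimality of
$\nu$, we can choose inductively an upper bound $x_\alpha$ of
$\set{y_\alpha}\cup\setm{x_\beta}{\beta<\alpha}$. The $x_\alpha$ form a
cofinal chain, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Index}}]
If $I$ has a cofinal chain, then it has a well-ordered one, so it
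suffices to treat a direct system $(D_\alpha)_{\alpha<\theta}$ indexed
by an ordinal. We lift it inductively to a system
$(L_\alpha)_{\alpha<\theta}$ of relatively complemented lattices. At
stage $\alpha$, apply Theorem~\ref{T:Known}(1) to the map
\[
\Conc\Bigl(\varinjlim_{\beta<\alpha}L_\beta\Bigr)\cong
\varinjlim_{\beta<\alpha}D_\beta\to D_\alpha,
\]
starting from a one-element lattice if $\alpha=0$. The direct limit of
the $L_\alpha$ is relatively complemented, and it represents the direct
limit of the $D_\alpha$.

Now suppose that $I$ has no cofinal chain. Take $X=I$ and $|Z|>|I|$. Let
$\HH$ consist of the subsets of $I$ that have an upper bound, and let
$\WW=[Z]^{<\omega}$. Then $S=S(\HH,\WW)$ is the $I$-indexed union of the
distributive lattices $D(\setm{\eta}{\eta\leq i},\WW)$. Suppose that
$\Conc L\cong S$, and use the notation of Section~\ref{S:Non}. As
$|Z|>|I|$, we can fix $\delta\in Z$ outside all the sets $W_k(F)$.

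Let $(*_k)$ be the statement that for every $i\in I$, some $k$-full set
lies above $i$. We claim that $(*_{k+1})$ implies $(*_k)$. For each
$\eta\in I$, choose a $(k+1)$-full set $F_\eta\geq\eta$ and an upper
bound $b(\eta)$ of $F_\eta\cup H_k(F_\eta,\delta)$. Given $i$, take
$\xi$ and $\eta$ as in Lemma~\ref{L:Pair}. No element of $F_\xi$ is
below $b(\eta)$, and no element of $F_\eta$ is below $b(\xi)$. So
Lemma~\ref{L:Erosion} applies, and $F_\xi\cup F_\eta$ is a $k$-full set
above $i$. This proves the claim. Since $(*_0)$ is false, so is every
$(*_n)$.

If $L$ is relatively complemented, then its congruences permute, so the
chains in \eqref{Eq:Chain} can be chosen with $n(t)=2$. This gives
$(*_2)$, a contradiction. Finally, let $L$ be arbitrary, and suppose
that countable subsets of $I$ have upper bounds. Then one of the sets
$\setm{\eta\in I}{n(\eta)=n}$ is cofinal in $I$. This gives $(*_n)$,
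again a contradiction.
\end{proof}

\section{Unions of countable chains}

We keep the notation of Section~\ref{S:DHW}.

\begin{proposition}\label{P:SW}
For every finite $W\subseteq Z$, the semilattice
$S_W=\bigcup\setm{D(H,W)}{H\in[X]^{<\omega}}$ is isomorphic to $\Idc R$
for some regular ring $R$.
\end{proposition}

\begin{proof}
Let $K$ be a field, let $M$ be the simple ring of all
$\omega\times\omega$ matrices over $K$ with finitely many nonzero
entries, and put $M^+=K1+M$. In both $M_2(K)$ and $M^+$, let $e$ denote
the first diagonal matrix unit. Put $A_c=K$ for $c\in C$. For $p\in E$,
put
\[
A_p=M_2(K),\ f_p=e\quad\text{if }\delta\in W;\qquad
A_p=M^+,\ f_p=1-e\quad\text{if }\delta\notin W.
\]
For finite $H\subseteq X$, let $R_H$ consist of all
$x\in\prod_{p\in P}A_p$ that take finitely many values and satisfy the
following conditions, for all $p\in E$.
\begin{itemize}
\item[(R1)] The value of $x$ at an element of $C$ depends only on the
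restriction of that element to $H\cup W$.
\item[(R2)] If $G\cap H=\es$, then $x(p)=x(l_0(p))e+x(l_1(p))(1-e)$.
\item[(R3)] If $F\cap H=\es$, then
$x(p)=x(r_0(p))f_p+x(r_1(p))(1-f_p)$.
\item[(R4)] If $\delta\notin W$, then $x(p)-x(c)1\in M$.
\end{itemize}
The $R_H$ are subalgebras that increase with $H$. Let $R$ be their
union.

Every family on $P_H$ that takes finitely many values and satisfies (R1)
and (R4) there extends uniquely to an element of $R_H$. Indeed, suppose
that both (R2) and (R3) apply to $p$. By (R1), they give the same value
if $\delta\in W$, and they both give $x(c)1$ if $\delta\notin W$.
Moreover, if $\delta\notin W$, then $x(l_1(p))=x(r_0(p))=x(c)$, so
either formula implies (R4). We may therefore compute in $R_H$ on $P_H$.

Choose a quasi-inverse for each element of $K$, $M_2(K)$, and $M^+$. As
$M^+$ is the directed union of subalgebras $M_n(K)\times K$, we can make
this choice compatible with the projection $M^+\to K$. Applying it
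pointwise on $P_H$ shows that $R_H$ is regular. Hence so is $R$.

For $x\in R_H$, the set $\supp x=\setm{p\in P}{x(p)\neq0}$ belongs to
$D(H,W)$, since (R1)--(R4) imply (D1)--(D4). Every $U\in D(H,W)$ arises
in this way. To see this, define $x$ on $P_H$ as the characteristic
function of $U$, except that $x(p)=e$ whenever $p\in E\cap U$,
$\delta\notin W$, and $c\notin U$.

It remains to prove that $x\in RyR$ if{f} $\supp x\subseteq\supp y$,
for then $RyR\mapsto\supp y$ is the required isomorphism. One direction
is clear. For the other, let $x,y\in R_H$ with
$\supp x\subseteq\supp y$. For $c\in C$, put $q(c)=x(c)/y(c)$ if
$y(c)\neq0$ and $q(c)=0$ otherwise. Put $q(p)=q(c)1$ for
$p\in E\cap P_H$. This defines $q\in R_H$. After replacing $x$ by
$x-qy$, we may assume that $x$ vanishes on $C$. Then $x$ vanishes
outside $E\cap P_H$, and its values there lie in $M_2(K)$ or in $M$.

Split $\supp x$ into finitely many sets on which $A_p$, $x(p)$, and
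$y(p)$ are constant. On each such set $y(p)\neq0$, so
$x(p)=\sum_ka_ky(p)b_k$, with the $a_k$ and $b_k$ in $M_2(K)$ or in $M$.
The families equal to $a_k$, or to $b_k$, on that set and to $0$
elsewhere belong to $R_H$. Summing over the pieces gives $x\in RyR$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Countable}}]
Take $|X|=\aleph_2$, and let $Z$ be the union of a strictly increasing
sequence of finite sets $W_n$. Put $S_n=S_{W_n}$, and apply
Proposition~\ref{P:SW} and case (b) of Proposition~\ref{P:Non}.
\end{proof}

\section{An obstruction to modularity}

Elements $a$ and $b$ of an orthomodular lattice $O$ are
\emph{orthogonal} if $a\leq b'$. A \emph{measure} on $O$ is a map $m$
from $O$ to an abelian group such that $m(a\vee b)=m(a)+m(b)$ for all
orthogonal $a$ and $b$. We use three known results.

\begin{itemize}
\item[(N)] There is a nontrivial finite orthomodular lattice $O$ on
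which every measure is zero (Navara \cite{Nav}).
\item[(HM)] If $\Phi$ assigns a finite subset of $\omega_2$ to each
two-element subset of $\omega_2$, then there are arbitrarily large
finite $U\subseteq\omega_2$ such that
$\Phi(\set{\xi,\eta})\cap U\subseteq\set{\xi,\eta}$ for all distinct
$\xi,\eta\in U$ (Hajnal and M\'at\'e \cite{HM}).
\item[(F)] Every complemented modular lattice has a bound-preserving
embedding into a product of lattices, each of which is either modular of
finite length or the subspace lattice of a vector space over a division
ring (Frink \cite{Frink}; see also \cite[Section~IV.5]{GLT}).
\end{itemize}

\begin{lemma}\label{L:NoRep}
Let $O$ be as in \textup{(N)}, and let $N$ be a complemented modular
lattice. Suppose that there are $t_a\in N$, for $a\in O$, such that
$t_1=1$, and $t_a\wedge t_b=0$ and $t_a\vee t_b=t_{a\vee b}$ for all
orthogonal $a$ and $b$. Then $N$ has only one element.
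\end{lemma}

\begin{proof}
Otherwise, by (F), we may assume that $N$ is a nontrivial modular
lattice of finite length, or the subspace lattice of a nonzero vector
space $V$. In the first case, the height of $t_a$ defines a nonzero
measure. In the second case, let $m(a)\in\End V$ be the projection onto
$t_a$ along $t_{a'}$. If $a$ and $b$ are orthogonal and $c=(a\vee b)'$,
then $V=t_a\oplus t_b\oplus t_c$, $t_{a'}=t_b\oplus t_c$, and
$t_{b'}=t_a\oplus t_c$. So $m$ is a measure, and $m(1)\neq0$. Both cases
contradict (N).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:OML}}]
Let $A$ be the free algebra, in the variety of ortholattices generated
by $O$, on generators $x_{\xi,i}$, for $\xi<\omega_2$ and $i<3$. It is a
locally finite orthomodular lattice of size $\aleph_2$. Suppose that
$\Con A\cong\Con L$, where $L$ is a relatively complemented modular
lattice or a module. For an ortholattice homomorphism $g\colon A\to O$,
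let $\equiv_g$ be the congruence of $L$ that corresponds to $\ker g$.

The largest congruence of $L$ is compact. In the lattice case it is
generated by a pair $u\leq v$. In the module case $L$ has a finite
number $k$ of generators. Replacing $L$ by $L^k$, viewed as a module
over the ring of $k\times k$ matrices, does not change the submodule
lattice. So we may assume that $L$ is generated by one element $v$, and
we put $u=0$. In both cases $u\not\equiv_gv$ for every $g$.

The congruences of $L$ permute, and
$\Theta_A(0,x_{\xi,i})\vee\Theta_A(x_{\xi,i},1)$ is the largest
congruence of $A$. Hence there are $t_{\xi,i}\in L$, lying in $[u,v]$ in
the lattice case, such that for every $g$,
\begin{equation}\label{Eq:t}
g(x_{\xi,i})=0\ \Rightarrow\ t_{\xi,i}\equiv_gu,\qquad
g(x_{\xi,i})=1\ \Rightarrow\ t_{\xi,i}\equiv_gv.
\end{equation}

For $\xi\neq\eta$, let $T_{\xi,\eta}$ be the finite set that consists of
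$u$, the elements $t_{\xi,i}$ and $t_{\eta,i}$, and their pairwise joins
and meets (their pairwise sums, in the module case). For
$y,z\in T_{\xi,\eta}$, the congruence $\Theta_L(y,z)$ corresponds to a
finitely generated congruence of $A$. So $y\equiv_gz$ holds if{f} the
images of the generators under $g$ satisfy a certain finite system of
equations. Let $\Phi(\set{\xi,\eta})$ be a finite set that contains
$\xi$, $\eta$, and the first indices of all generators occurring in
these systems.

By (HM), there is a set $U$ as in that statement whose elements
$\xi(a,b)$ are indexed bijectively by the orthogonal pairs $\seq{a,b}$
of $O$. Define $f\colon A\to O$ by sending the three generators with
first index $\xi(a,b)$ to $a$, $b$, and $a\vee b$, in this order, and
all generators with first index outside $U$ to $0$. Put
$t_a=t_{\xi(a,0),0}$. By \eqref{Eq:t}, $t_0\equiv_fu$ and
$t_1\equiv_fv$.

Let $a$ and $b$ be nonzero and orthogonal, and put $\xi=\xi(a,b)$. Let
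$i<3$, and put $d=f(x_{\xi,i})$ and $\eta=\xi(d,0)$. Then $\xi\neq\eta$.
By the choice of $U$, the map $f$ sends all generators with first index
in $\Phi(\set{\xi,\eta})$ into the Boolean subalgebra $B$ generated by
$a$ and $b$. For each homomorphism $h\colon B\to\set{0,1}$, choose a
homomorphism $g_h\colon A\to\set{0,1}$ that agrees with $h\circ f$ on
these generators. By \eqref{Eq:t}, the relations
\[
t_{\xi,i}\equiv t_d,\qquad t_{\xi,0}\wedge t_{\xi,1}\equiv u,\qquad
t_{\xi,0}\vee t_{\xi,1}\equiv t_{\xi,2}
\]
hold modulo each $\equiv_{g_h}$. In the module case, the last two are
replaced by $t_{\xi,0}+t_{\xi,1}\equiv t_{\xi,2}$. The maps $h$ separate
the elements of $B$, so $f$ satisfies the corresponding systems of
equations. Thus the same relations hold modulo $\equiv_f$.

As $i$ was arbitrary, we get $t_a\wedge t_b\equiv_fu$ and
$t_a\vee t_b\equiv_ft_{a\vee b}$ in the lattice case, and
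$t_a+t_b\equiv_ft_{a\vee b}$ in the module case. These relations also
hold if $a$ or $b$ is zero. In the lattice case they contradict
Lemma~\ref{L:NoRep}, applied to $[u,v]/{\equiv_f}$. In the module case
they give a nonzero measure with values in $L/{\equiv_f}$, which
contradicts (N).
\end{proof}

\section{Open problems}

For arbitrary representing lattices, we have not determined all the
admissible index sets. The smallest case left open is the following.

\begin{problem}
Is every direct limit of distributive lattices with zero, indexed by the
product order $\omega\times\omega_1$, representable?
\end{problem}

Our argument does not apply here, because the lengths $n(\eta)$ in
\eqref{Eq:Chain} may tend to infinity with the first coordinate of
$\eta$. By Theorem~\ref{T:Index}, a positive solution would have to use
lattices that are not relatively complemented.

H.~Dobbertin \cite{Dobb} proved that distributive \jzs s with countable
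principal ideals are representable. We do not know whether this theorem
can be combined with Huhn's.

\begin{problem}
Is a distributive \jzs\ representable if all its principal ideals have
size at most $\aleph_1$?
\end{problem}

Our last question is whether the optimality in Theorem~\ref{T:Kappa}
depends on cardinal arithmetic.

\begin{problem}
Let $\kappa$ be regular with $2^{<\kappa}>\kappa^{++}$. Is there a
nonrepresentable \ckcb\ \jzs\ of size $\kappa^{++}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Cohn} P.\,M. Cohn, \emph{On the free product of associative
rings}, Math. Z. \textbf{71} (1959), 380--398.

\bibitem{Dobb} H. Dobbertin, \emph{Vaught measures and their
applications in lattice theory}, J. Pure Appl. Algebra \textbf{43}
(1986), 27--51.

\bibitem{Frink} O. Frink, \emph{Complemented modular lattices and
projective spaces of infinite dimension}, Trans. Amer. Math. Soc.
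\textbf{60} (1946), 452--467.

\bibitem{Gill} P. Gillibert, \emph{The possible values of critical
points between varieties of lattices}, J. Algebra \textbf{362} (2012),
30--55.

\bibitem{Good} K.\,R. Goodearl, \emph{Von Neumann Regular Rings}, second
edition, Krieger, Malabar, 1991.

\bibitem{GLT} G. Gr\"atzer, \emph{General Lattice Theory}, second
edition, Birkh\"auser, Basel, 1998.

\bibitem{HM} A. Hajnal and A. M\'at\'e, \emph{Set mappings, partitions,
and chromatic numbers}, in: Logic Colloquium '73, North-Holland,
Amsterdam, 1975, 347--379.

\bibitem{Huhn} A.\,P. Huhn, \emph{On the representation of distributive
algebraic lattices II, III}, Acta Sci. Math. (Szeged) \textbf{53}
(1989), 3--10 and 11--18.

\bibitem{Nav} M. Navara, \emph{An orthomodular lattice admitting no
group-valued measure}, Proc. Amer. Math. Soc. \textbf{122} (1994),
7--12.

\bibitem{Plo} M. Plo\v{s}\v{c}ica, \emph{Non-representable distributive
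semilattices}, J. Pure Appl. Algebra \textbf{212} (2008), 2503--2512.

\bibitem{Ruz} P. R\r{u}\v{z}i\v{c}ka, \emph{Free trees and the optimal
bound in Wehrung's theorem}, Fund. Math. \textbf{198} (2008), 217--228.

\bibitem{RTW} P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, and F. Wehrung,
\emph{Distributive congruence lattices of congruence-permutable
algebras}, J. Algebra \textbf{311} (2007), 96--116.

\bibitem{Schm} E.\,T. Schmidt, \emph{The ideal lattice of a distributive
lattice with $0$ is the congruence lattice of a lattice}, Acta Sci.
Math. (Szeged) \textbf{43} (1981), 153--168.

\bibitem{W99} F. Wehrung, \emph{A uniform refinement property for
congruence lattices}, Proc. Amer. Math. Soc. \textbf{127} (1999),
363--370.

\bibitem{W00} F. Wehrung, \emph{Representation of algebraic distributive
lattices with $\aleph_1$ compact elements as ideal lattices of regular
rings}, Publ. Mat. \textbf{44} (2000), 419--435.

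\bibitem{W02} F. Wehrung, \emph{Join-semilattices with two-dimensional
congruence amalgamation}, Colloq. Math. \textbf{93} (2002), 209--235.

\bibitem{W03} F. Wehrung, \emph{Forcing extensions of partial lattices},
J. Algebra \textbf{262} (2003), 127--193.

\bibitem{W07} F. Wehrung, \emph{A solution to Dilworth's congruence
lattice problem}, Adv. Math. \textbf{216} (2007), 610--625.

\end{thebibliography}

\end{document}
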